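\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[lined,boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}^{(2,k)}}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\DeclareMathOperator{\Bin}{Bin}

\title{The Optimal Revenue Constant for Limited-Supply Online Auctions\\ in the Random Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{limited-supply online auction}, $k$ identical units are sold to bidders who arrive and depart over time. The values are unknown to the seller and appear in random order. A bidder may lie about her value and about the period in which she is present. Hajiaghayi, Kleinberg, and Parkes [EC 2004] showed that for every $k\ge2$, a strategyproof auction can earn a constant fraction of the best fixed-price revenue with at least two winners. Their competitive ratio is $6338$.

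We determine the smallest constant for which this statement holds. It is $8/(1+\ln^2 2)\approx5.404$. For $k=2$ we give an auction that is optimal for every number of bidders, and for all $k\ge3$ we give a $5.4$-competitive auction. The matching lower bound holds even if bidders cannot manipulate their timing and truthfulness is required only in expectation.
\end{abstract}

\section{Introduction}

Goods in limited supply are often sold to customers who show up one after another. Consider a theater that sells the seats for a new play on its website. It has no reliable estimate of the demand, so it must learn a good price from the early customers while keeping enough seats for the later ones. The customers know this. Someone who can afford to wait will postpone her order if she expects a better offer.

Hajiaghayi, Kleinberg, and Parkes \cite{HKP} formalized this situation as the \textit{limited-supply online auction problem}. A seller has $k$ identical units and faces $n$ bidders, each of whom wants one unit. Both numbers are known, and $2\le k\le n$. Every bidder has a private arrival time, departure time, and value. She may report any value, any departure time, and any arrival time that is not earlier than the true one. The seller learns her report at the reported arrival time. A unit is worth her value if she receives it by her true departure time and is worthless otherwise. An auction is \textit{strategyproof} if truthful reporting maximizes the utility (value received minus payment) of every bidder and never makes it negative. This must hold for all reports of the other bidders and all outcomes of the auction's random choices.

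In the \textit{random order model}, an adversary chooses $n$ time intervals and $n$ values $v_1\ge\dots\ge v_n\ge0$. The values are then assigned to the intervals by a uniformly random bijection. Revenue is compared with the benchmark
\[
\F=\max_{2\le j\le k} j\cdot v_j ,
\]
the best revenue from selling between two and $k$ units at a common price. The case $j=1$ is excluded since no truthful auction earns a constant fraction of $v_1$, even offline \cite{GHKSW}. An auction is \textit{$c$-competitive} if its expected revenue is at least $\F/c$ on every instance.

\subsection{Related Work}

\paragraph{Limited supply.}
For a single unit, Hajiaghayi et al.\ \cite{HKP} gave a strategyproof auction that is $4$-competitive against $v_2$. For $k\ge2$ they obtained the ratio $6338$ against $\F$. We are not aware of a better bound in their model. Kleinberg \cite{Kle} improved their guarantee for social welfare. Eden et al.\ \cite{EFV} obtained constant revenue ratios for bidders with budgets in large markets, and Balkanski et al.\ \cite{BGTZ} studied the single-unit problem with predictions.

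\paragraph{Bidders who cannot wait.}
Koutsoupias and Pierrakos \cite{KP} considered the easier model in which only values can be misreported, mainly for unlimited supply. They proved a lower bound of $4$ and reduced the online problem to the offline problem at the cost of a factor of two. Chen et al.\ \cite{CGL15} improved the ratio for unlimited supply to $4.12$. These auctions compute a new price for each bidder. As prices may fall, they do not protect the seller against bidders who delay their arrival.

\paragraph{Offline auctions.}
Competitive auctions, and the idea of computing a price from a random sample of the bids, are due to Goldberg et al.\ \cite{GHKSW}. The optimal offline constant is approximately $2.42$ \cite{GHKSW,CGL14}. Random walks have been used to analyze sampling auctions in \cite{FFHK,CGL15}, among others.

\subsection{Our Contributions}

Let $\rho=(1+\ln^22)/4\approx0.3701$. Our main result is the following.

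\begin{theorem}\label{thm:upper}
For all $2\le k\le n$, there is a strategyproof polynomial-time online auction with competitive ratio at most $2/\rho=8/(1+\ln^22)\approx5.404$. For $k\ge3$, the ratio is at most $27/5$.
\end{theorem}

If the benchmark is attained with few winners, it is best to sell to each new highest bidder at the second-highest bid. We call such a rule a \textit{record auction}. If the benchmark is attained with many winners, a lower price must be learned from a sample. We run both rules in consecutive parts of the input, a technique that Albers et al.\ \cite{AKL} used for large and small knapsack items. The sampled price comes first, so prices only rise and waiting does not pay.

The main difficulty is that the sample can mislead the seller. We bound the resulting loss by a linear function of the values. The revenue of a record auction is a linear function of the values as well, and it turns out to be the larger one. Thus, the bids that can mislead the sample also pay for the damage.

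The constant in Theorem~\ref{thm:upper} is best possible. Consider the secretary problem in which $k$ of $n$ candidates may be chosen on the basis of relative ranks. We win if we choose the best candidate \emph{and} this candidate arrives after the second best. Let $\omega_k(n)$ be the optimal winning probability.

\begin{theorem}\label{thm:lower}
No online auction has a competitive ratio below $2/\omega_k(n)$, even if arrival and departure times are public and truthfulness is required only in expectation. For $k=2$, this bound is attained by a strategyproof auction for every $n$, and it tends to $8/(1+\ln^22)$ as $n\to\infty$.
\end{theorem}

Hence $8/(1+\ln^22)$ is the optimal constant valid for all supplies, whether or not bidders can manipulate their timing. We do not determine the optimal ratio for each individual $k\ge3$. It lies between $2/\omega_k(n)\ge4$ and $5.4$.

\paragraph{Roadmap.}
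Section~\ref{sec:prelim} collects notation and basic facts. Section~\ref{sec:framework} describes the auction and reduces Theorem~\ref{thm:upper} to lemmas on its two components. These are proved in Sections~\ref{sec:record} and~\ref{sec:large}. Section~\ref{sec:lower} contains the lower bound.

\section{Preliminaries}\label{sec:prelim}

Let $x^+=\max\{x,0\}$, $H_j=\sum_{i=1}^j1/i$, and $v_{n+1}=0$. The auction breaks ties between equal bids by random priorities. We may therefore treat the bids as strictly ordered, and \textit{bidder $i$} is the bidder of rank $i$.

\paragraph{Rounds.}
The $\ell$-th reported arrival is \textit{round $\ell$}. Simultaneous arrivals are processed in a fixed order of the intervals. A bidder is \textit{present} in round $\ell$ if she has arrived by this round and her reported departure is not before it. Our auctions sell only to present bidders, and delivery and payment are immediate. The following fact follows directly from the definitions.

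\begin{fact}\label{fact:timing}
Fix the reports of all bidders but one. Compare the run in which she is truthful with a run in which she deviates and receives a unit in round $\ell$, by her true departure time. Then the rounds before her truthful arrival are identical in both runs, the same bidders arrive in the first $\ell$ rounds of both runs, and she is present in round $\ell$ of the truthful run.
\end{fact}

\paragraph{Records.}
The \textit{leader} in round $\ell$ is the highest of the first $\ell$ bidders. Round $\ell$ is a \textit{record} if the leader arrives in it, and $I_\ell$ is the indicator of this event. Round $\ell$ is \textit{$j$-good} if at least two of the bidders $1,\dots,j$ have arrived by then. It is $2$-good with probability
\[
q_\ell=\frac{\ell(\ell-1)}{n(n-1)} ,
\]
and for $j\ge2$ it is $j$-good with probability between $q_\ell$ and $\binom j2q_\ell$.

\begin{fact}\label{fact:records}
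The variables $I_\ell$ are independent and $\Pr{I_\ell=1}=1/\ell$. The relative order of the first $\ell$ bidders is independent of the set of these bidders and of $I_{\ell+1},\dots,I_n$. For $s\ge1$, the sum $I_{s+1}+\dots+I_n$ is stochastically dominated by a Poisson variable of mean $\ln(n/s)$.
\end{fact}

The last claim holds since a Poisson variable of mean $\ln\frac{\ell}{\ell-1}$ is zero with probability $1-1/\ell$. For a Poisson variable $N$ of mean $\lambda=\ln(1/\tau)$, we write
\begin{equation}\label{eq:beta}
\beta(\tau,u)=\E{(N-u)^+}=\lambda-u+\tau\sum_{h=0}^{u-1}(u-h)\frac{\lambda^h}{h!} .
\end{equation}

\section{The Auction}\label{sec:framework}

Our first component is the record auction of Algorithm~\ref{alg:record}. It is specified by a set of \textit{open} pairs $(\ell,u)$, where $\ell$ is a round and $u\ge1$ is a number of remaining units. We require that if $(\ell,u)$ is open, then so is $(\ell,u')$ for all larger $u'$ up to the supply. A leader who cannot be served on arrival is served later if she is still present and still leads. This device is taken from the single-unit auction in \cite{HKP}.

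\begin{algorithm}[ht]
Let $\ell$ be the current round and $u$ the number of remaining units.\\
\If{$(\ell,u)$ is open and the leader is present and has no unit}{
Sell her a unit at the second-highest bid seen so far (at $0$ if $\ell=1$).}
\caption{Record auction}\label{alg:record}
\end{algorithm}

For $\tau\in(0,1)$, let $\mathcal R_\tau$ be the record auction in which $(\ell,u)$ is open if and only if $\ell>\lfloor\tau n\rfloor$. Our second component is the three-phase auction $\mathcal S$ of Section~\ref{sec:large}. It observes about one sixth of the bids, sells at a price computed from them until about three quarters of the bidders have arrived, and ends as a record auction.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $k=2$ we use the record auction of Lemma~\ref{lem:two}. Its ratio is $2/\omega_2(n)$, which is at most $2/\rho$ by Lemma~\ref{lem:limit}. For $3\le k\le10$ we use $\mathcal R_\tau$ with $\tau$ chosen as in Lemma~\ref{lem:small}. For $k\ge11$ we run $\mathcal R_{e^{-4}}$ with probability $1/3$ and $\mathcal S$ with probability $2/3$. By Lemmas~\ref{lem:small} and~\ref{lem:large}, the ratio in the last two cases is at most $27/5<2/\rho$. All these auctions run in polynomial time, and they are strategyproof by Lemmas~\ref{lem:spRecord} and~\ref{lem:spThree}.
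\end{proof}

There are two reasons to place the record phase of $\mathcal S$ last. First, its price is never below the sampled price. In the opposite order, a high bidder would wait for the discount. Second, a sale in round $\ell$ earns $v_2$ with probability $q_\ell$, so late records are the most valuable ones. For large $n$, the last quarter of the input contains $7/16$ of the expected number of $2$-good records.

\section{Record Auctions}\label{sec:record}

\begin{lemma}\label{lem:spRecord}
Every record auction is strategyproof.
\end{lemma}
\begin{proof}
Nobody pays more than her bid. Suppose that a deviation gives a bidder positive utility through a sale in round $\ell$. Her price $p$ is the highest of the other $\ell-1$ bids, and her value exceeds $p$. By Fact~\ref{fact:timing}, in the truthful run she is present and leads from her arrival through round $\ell$. Nobody else is served in these rounds. If she has not been served before round $\ell$, then at least as many units remain as in the deviating run, so she is served in round $\ell$. In either case she pays at most $p$.
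\end{proof}

A sale in a $j$-good round has price at least $v_j$. Let $C_j$ be the expected number of such sales. Then $0=C_1\le C_2\le\dots\le C_n$, and the expected revenue is
\begin{equation}\label{eq:revenue}
\sum_{i=1}^n(v_i-v_{i+1})\,C_i\ \ge\ C_jv_j\qquad\text{for every }j.
\end{equation}

\subsection{Two Units}

In the secretary problem defining $\omega_k(n)$, choosing a record in round $\ell$ wins with probability $q_\ell$, and at most one choice can win. As for the classical problem with several choices \cite{GM}, backward induction gives $\omega_k(n)=W_k(0)$, where $W_0(\ell)=W_u(n)=0$ and
\begin{equation}\label{eq:dp}
W_u(\ell-1)=W_u(\ell)+\frac1\ell\bigl(q_\ell+W_{u-1}(\ell)-W_u(\ell)\bigr)^+\qquad(u\ge1).
\end{equation}
The right-hand side equals $(1-\frac1\ell)W_u(\ell)+\frac1\ell\max\{W_u(\ell),\,q_\ell+W_{u-1}(\ell)\}$. From this form, induction shows that $W_u(\ell)$ is nondecreasing in $u$ and that $W_2(\ell)\le2W_1(\ell)$.

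\begin{lemma}\label{lem:two}
Let $k=2$, and let $(\ell,u)$ be open if and only if $q_\ell\ge W_u(\ell)-W_{u-1}(\ell)$. This defines a record auction with expected revenue at least $\omega_2(n)\,v_2$.
\end{lemma}
\begin{proof}
Since $W_2-W_1\le W_1$, the pair $(\ell,2)$ is open whenever $(\ell,1)$ is. Let $X_\ell$ indicate a sale in round $\ell$, and let $u_\ell$ be the number of units left after this round. The intervals are fixed, so $X_\ell$ and $u_\ell$ depend only on the relative order of the first $\ell$ bidders. Fact~\ref{fact:records} gives $C_2=\sum_\ell q_\ell\E{X_\ell}$.

Every sale that the auction makes satisfies $q_\ell+W_{u-1}(\ell)-W_u(\ell)\ge0$. Conversely, if a unit remains, this inequality holds, and $I_\ell=1$, then a sale is made. As $I_\ell$ is independent of $u_{\ell-1}$, Equation~\eqref{eq:dp} yields
\[
\E{q_\ell X_\ell+W_{u_\ell}(\ell)}\ge\E{W_{u_{\ell-1}}(\ell-1)} .
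\]
Summing over $\ell$ gives $C_2\ge W_2(0)$.
\end{proof}

\begin{lemma}\label{lem:limit}
The sequence $\omega_2(n)$ is nonincreasing and converges to $\rho$.
\end{lemma}
\begin{proof}
A strategy for $n+1$ candidates can be applied to $n$ candidates by inserting a dummy worst candidate at a random position. Hence $\omega_2(n)\ge\omega_2(n+1)$.

Put $t=\ell/n$, so that $q_\ell=t^2+O(1/n)$. Up to this error, \eqref{eq:dp} is the Euler scheme, run from $t=1$ downwards, for
\[
V_u'(t)=-\tfrac1t\bigl(t^2+V_{u-1}(t)-V_u(t)\bigr)^+,\qquad V_u(1)=0,\qquad V_0=0 .
\]
The right-hand side is Lipschitz for $t\in[\eps,1]$, so the scheme converges there. The rounds $\ell\le\eps n$ add at most $\sum_{\ell\le\eps n}q_\ell/\ell\le\eps^2/2$. With $t_0=\frac12\ln2$, differentiation shows that the solution is
\[
V_1(t)=\begin{cases}t(1-t)&t\ge\frac12,\\ \frac14&t\le\frac12,\end{cases}
\qquad
V_2(t)=\begin{cases}-t\ln t&t\ge\frac12,\\ \frac14+t(\ln2-t)&t_0\le t\le\frac12,\\ \frac14+t_0^2&t\le t_0.\end{cases}
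\]
The limit is therefore $\frac14+t_0^2=\rho$.
\end{proof}

\subsection{A Single Threshold}

\begin{lemma}\label{lem:threshold}
For $\mathcal R_\tau$ with $k$ units and every $2\le j\le n$,
\[
C_j\ge H_j-1-\frac{j(j-1)}4\,\tau^2-\beta(\tau,k-1) .
\]
\end{lemma}
\begin{proof}
Among the bidders $1,\dots,j$, the one who arrives $h$-th sets a record with probability $1/h$. So the expected number of $j$-good records is $H_j-1$. Let $s=\lfloor\tau n\rfloor$. The expected number of $j$-good records in the first $s$ rounds is at most
\[
\binom j2\sum_{\ell\le s}\frac{q_\ell}{\ell}=\binom j2\frac{q_s}2\le\frac{j(j-1)}4\,\tau^2 .
\]
A record in round $s+1$ always leads to a sale. At most one unit is sold in that round, and all later sales take place at records. If there are $N$ records after round $s+1$, then at most $(N-k+1)^+$ of them find no unit. Now apply Fact~\ref{fact:records} with $n/(s+1)\le1/\tau$.
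\end{proof}

\begin{lemma}\label{lem:small}
For every $3\le k\le10$ there is a $\tau$ such that $\mathcal R_\tau$ is $(27/5)$-competitive.
\end{lemma}
\begin{proof}
By \eqref{eq:revenue}, it suffices to show $C_j\ge5j/27$ for $2\le j\le k$. Let $f(j)$ be the bound of Lemma~\ref{lem:threshold} minus $5j/27$. This sequence is concave, so we only have to check the ends of the range. The following table does so for $k\ge4$, where $\bar k$ is the largest supply in the row.
\begin{center}
\begin{tabular}{lllll}\toprule
$k$&$\tau$&$\beta(\tau,k-1)\le$&$f(2)\ge$&$f(\bar k)\ge$\\\midrule
$4$&$1/4$&$0.070$&$0.028$&$0.085$\\
$5$&$1/4$&$0.018$&$0.080$&$0.026$\\
$6,7,8$&$1/10$&$0.043$&$0.081$&$0.053$\\
$9,10$&$1/20$&$0.006$&$0.122$&$0.014$\\\bottomrule
\end{tabular}
\end{center}

For $k=3$ we take $\tau=1/3$ and treat round $s+1$ more carefully, where $s=\lfloor n/3\rfloor\ge1$. We have $\beta(\frac13,2)<0.1315$ and $\beta(\frac13,2)-\beta(\frac13,3)>0.099$. Condition on the relative order of the first $s$ bidders. This determines whether their leader is present in round $s+1$. Independently, $I_{s+1}=0$ holds with probability $s/(s+1)$. On this event we gain one of two things over the proof of Lemma~\ref{lem:threshold}.
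\begin{itemize}
\item If the leader is absent, all three units remain after round $s+1$. So $\beta(\frac13,2)$ can be replaced by $\beta(\frac13,3)$.
\item If she is present, there is a sale that we have not counted. The round is $j$-good with probability at least $q_{s+1}$, and $q_{s+1}\ge1/10$ because $n\le3s+2$.
\end{itemize}
Therefore,
\[
C_j\ge H_j-1-\binom j2\frac{q_s}2-0.1315+0.099\,\frac s{s+1} .
\]
Using $q_1=0$ and $q_s\le1/9$, we obtain $C_2\ge0.378>10/27$ and $C_3\ge0.584>15/27$.
\end{proof}

\section{Large Supply}\label{sec:large}

Record auctions sell only about $\ln j$ units to the $j$ highest bidders, which is too few when $j$ is large. Throughout this section, let $k\ge11$ and
\[
K=k-4,\qquad m=\lceil K/2\rceil,\qquad\varphi(h)=\min\{2h,K\} .
\]

\subsection{Algorithm}

For a nonempty set $A$ of bids $w_1\ge w_2\ge\dots$, define its \textit{score} as $Y(A)=\max_h\varphi(h)w_h$. Its \textit{price} $p(A)$ is the bid $w_h$ for the smallest maximizing index $h$. This index is at most $m$. We set $Y(\emptyset)=p(\emptyset)=0$. Adding bids never decreases the score, and $p(A)\ge Y(A)/K$.

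The auction $\mathcal S$ is given in Algorithm~\ref{alg:three}. To \textit{offer} $p(A)$ to a bidder means to sell her a unit at this price if her bid ranks above it.

\begin{algorithm}[ht]
Draw $n$ independent uniform points in $[0,1]$. Let $s$ and $s'$ be the numbers of points in $[0,1/6]$ and in $[0,3/4]$, respectively.\\[3pt]
\textbf{Phase 1} (rounds $1,\dots,s$). Sell nothing. Let $A$ be the set of bids seen.\\[3pt]
\textbf{Phase 2} (rounds $s+1,\dots,s'$), with a stock of $K+1$ units.\\
\Indp
In round $s+1$, offer to each present bidder the price of the set of the other $s$ bids.\\
In each later round, offer $p(A)$ to the arriving bidder while the stock lasts.\\[3pt]
\Indm
\textbf{Phase 3} (rounds $s'+1,\dots,n$), with a separate stock of $3$ units.\\
\Indp
Run Algorithm~\ref{alg:record} with all pairs open. Leaders and prices refer to all bids since round $1$.\\
\Indm
\caption{Three-phase auction $\mathcal S$}\label{alg:three}
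\end{algorithm}

A bidder who accepts an offer in round $s+1$ is among the $m$ highest bidders so far. Hence the stock suffices for this round, and at most $K+4=k$ units are sold in total.

\begin{lemma}\label{lem:spThree}
The auction $\mathcal S$ is strategyproof.
\end{lemma}
\begin{proof}
Fix $s$, $s'$, a bidder, and the reports of the others. Any offer she receives in Phase~2 equals the price $p^*$ of the first $s$ \emph{other} bids, which does not depend on her report. Any price she pays in Phase~3 is at least $p^*$. Consider a deviation with positive utility.

Suppose that it wins in Phase~2, so her value exceeds $p^*$. If she truthfully arrives by round $s+1$, then she is present in that round by Fact~\ref{fact:timing} and buys at $p^*$. Otherwise, the stock at her truthful arrival is at least the stock she finds when deviating. Again she buys at $p^*$.

Suppose that the deviation wins in Phase~3 at price $p$. In the truthful run, either she buys in Phase~2 at $p^*\le p$, or the proof of Lemma~\ref{lem:spRecord} shows that she buys in Phase~3 at a price of at most $p$.
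\end{proof}

\subsection{Analysis}

Assign the $\ell$-th smallest random point to the bidder of round $\ell$. Since the order is uniformly random, the points of the bidders $1,\dots,n$ are independent and uniform. In particular, each bidder independently arrives in Phase~1, 2, or 3 with probability $1/6$, $7/12$, or $1/4$, respectively.

Among the bidders $1,\dots,i$, let $S_i$ arrive in Phase~1 and $B_i$ in Phase~2. The score estimates the number of sales at price $v_i$ by $\varphi(S_i)$, while $B_i$ buyers arrive. We measure the worst overestimate by
\[
Z_i=\max_{0\le h\le i}\,(2S_h-B_h) .
\]

\begin{lemma}\label{lem:pathwise}
For every outcome and every $j$, the revenue of Phase~2 is at least
\[
\varphi(S_j)\,v_j-\sum_{i=1}^n(v_i-v_{i+1})Z_i .
\]
\end{lemma}
\begin{proof}
The claim is trivial if $A=\emptyset$. Otherwise let $p(A)$ be the bid of bidder $J$, and let $h=S_J\le m$. We first show that the revenue is at least $\min\{B_J,\varphi(h)\}\,v_J$.

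If the stock is not exhausted, then all $B_J$ bidders of Phase~2 who rank above $J$ buy at $v_J$. Now suppose that all $K+1$ units are sold. At most $m$ of them go to bidders from Phase~1, and the others sell at $v_J$. The price for a bidder from Phase~1 is computed from a set that contains all bids of $A$ except her own. This set has score at least $\varphi(h-1)v_J=2(h-1)v_J$. So she pays at least $2(h-1)v_J/K$, a quantity that is at most $v_J$. The revenue is therefore at least
\[
\Bigl(K+1-m+\frac{2m}K(h-1)\Bigr)v_J\ge(K-m+h)\,v_J\ge\varphi(h)\,v_J .
\]
The last step is an equality for $h=m$. For $h<m$ it follows from $K-m\ge m-1\ge h$.

To finish, note that
\[
\min\{B_J,\varphi(h)\}\,v_J=Y(A)-(\varphi(S_J)-B_J)^+v_J\ge\varphi(S_j)\,v_j-Z_Jv_J .
\]
Since $Z_i$ is nonnegative and nondecreasing, $Z_Jv_J\le\sum_i(v_i-v_{i+1})Z_i$.
\end{proof}

The value $v_1$ can be arbitrarily large compared with the benchmark, so it must not appear in the loss. We therefore apply Lemma~\ref{lem:pathwise} only on the event $\xi$ that bidder~1 does not arrive in Phase~1. Let $\mu_i=\E{Z_i\mathbf 1_\xi}$, and note that $\mu_1=0$.

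\begin{lemma}\label{lem:phase2}
Let $\eta_2=0$ and $\eta_j=0.107$ for $j\ge3$. For $2\le j\le k$, the expected revenue of Phase~2 is at least
\[
\frac56\Bigl(\frac{j-1}3-\eta_j\Bigr)v_j-\sum_{i=1}^n(v_i-v_{i+1})\mu_i .
\]
\end{lemma}
\begin{proof}
We have $\Pr\xi=5/6$, and given $\xi$, the variable $S_j$ has distribution $\Bin(j-1,\frac16)$. Since $\varphi(h)=2h-(2h-K)^+$, it remains to show that
\[
\E{\bigl(2\Bin(j-1,\tfrac16)-K\bigr)^+}\le\eta_j .
\]
For $j=2$ the left-hand side is zero. Otherwise it is largest for $j=k$. For $k=11$ it then equals $0.1061\ldots$ For $k\in\{12,13\}$ it is at most $2\,\E{(\Bin(12,\frac16)-4)^+}<0.092$. For $k\ge14$ we use that $x^+\le2^{x-1}$ for integers $x$. This gives the bound $2^{-K-1}(3/2)^{k-1}=4(3/4)^{k-1}<0.096$.
\end{proof}

We next compute the coefficients $\mu_i$. The process $2S_i-B_i$ is a random walk with steps $+2$, $-1$, and $0$, taken with probabilities $1/6$, $7/12$, and $1/4$. We continue it indefinitely and write $M_i=\E{Z_i}$ and $z_i=\Pr{Z_i=0}$.

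\begin{lemma}\label{lem:walk}
The coefficients $\mu_i$ satisfy the bounds in Table~\ref{tab:walk}. For $i\ge12$,
\[
\mu_i\le\min\bigl\{0.8186+0.0321\,(i-12),\ 4/3\bigr\} .
\]
\end{lemma}
\begin{proof}
Let $X$ be the first step, so $\E X=-1/4$ and $\E{X^2}=5/4$. We have $Z_i=(X+Z')^+$, where $Z'$ is independent of $X$ and distributed as $Z_{i-1}$. The sum $X+Z'$ is negative only if $X=-1$ and $Z'=0$. Moreover, $\xi$ is the event $X\ne2$. Hence
\begin{equation}\label{eq:walk}
\delta_i:=M_i-M_{i-1}=\frac7{12}z_{i-1}-\frac14,\qquad\mu_i=M_i-\frac{2+M_{i-1}}6 .
\end{equation}
Let $y_i(d)$ be the probability that $Z_i=0$ and the walk is at $-d$ after $i$ steps. Then $z_i=\sum_{d\ge0}y_i(d)$, and
\[
y_{i+1}(d)=\frac{7y_i(d-1)+3y_i(d)+2y_i(d+2)}{12}\qquad(d\ge0),
\]
with $y_i(-1)=0$ and $y_0$ the unit mass at $0$. Twelve steps of this recursion, together with \eqref{eq:walk} and $M_0=0$, give the values of $z_i$ and $\mu_i$ in Table~\ref{tab:walk}.

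The sequence $z_i$ is nonincreasing, and so is $\delta_i$. For $i\ge13$ this implies
\[
\mu_i-\mu_{i-1}=\delta_i-\delta_{i-1}/6\le\tfrac56\,\delta_{13}\le0.0321 .
\]

Finally, let $Z=\lim_iZ_i$, taken independent of $X$. It has finite moments, as the steps are bounded and the drift is negative. It is distributed as $Z+X+U$, where $U$ indicates that $Z+X=-1$. Comparing means gives $\E U=1/4$. Since $(Z+X+U)^2=(Z+X)^2-U$, comparing second moments gives $0=-\frac12\E Z+\frac54-\frac14$. So $\E Z=2$, and the nondecreasing sequence $\mu_i$ tends to $2-4/6=4/3$.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{Upper bounds on $z_i$ and $\mu_i$, and lower bounds on the quantity $T_i$ from Lemma~\ref{lem:large}.}\label{tab:walk}
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{lccccccccccc}\toprule
$i$&2&3&4&5&6&7&8&9&10&11&12\\\midrule
$z_i$&.6945&.6355&.6052&.5780&.5562&.5407&.5282&.5174&.5085&.5010&.4945\\
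$\mu_i$&.1806&.2963&.3912&.4740&.5440&.6039&.6569&.7041&.7462&.7842&.8186\\
$T_i$&.56&.77&.85&.88&.91&.93&.95&.97&.98&.99&1.01\\\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:phase3}
Let $C_i'$ be the expected number of sales in $i$-good rounds of Phase~3. Then $C_2'\ge0.2153$, $C_3'\ge0.2673$, and $C_i'\ge0.28$ for $i\ge4$.
\end{lemma}
\begin{proof}
Suppose that bidder $h\le i$ has the point $t$. She sets an $i$-good record if no higher bidder precedes her but one of the bidders $h+1,\dots,i$ does. So the expected number of $i$-good records in Phase~3 is
\[
\int_{3/4}^1\sum_{h=1}^i\bigl((1-t)^{h-1}-(1-t)^{i-1}\bigr)\,\mathrm dt .
\]
This equals $7/32$, $13/48$, and $871/3072$ for $i=2,3,4$, and it is nondecreasing in $i$.

The point of the last record is uniform in $[0,1]$. Given a record at $t$, the point of the preceding record, if there is one, is uniform in $[0,t]$. Hence the number $N$ of records in Phase~3 is dominated by a Poisson variable of mean $\ln(4/3)$. A sale without a record can occur only in the first round of the phase, so at most $(N-2)^+$ records find no unit. Subtracting $\beta(\frac34,2)<0.00345$ gives the claim.
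\end{proof}

We can now show that the record sales cover the sampling loss.

\begin{lemma}\label{lem:large}
For $k\ge11$, running $\mathcal R_{e^{-4}}$ with probability $1/3$ and $\mathcal S$ with probability $2/3$ is $(27/5)$-competitive.
\end{lemma}
\begin{proof}
Let $C_i$ refer to $\mathcal R_{e^{-4}}$ and put $T_i=C_i+2C_i'-2\mu_i$, so $T_1=0$. The expression in \eqref{eq:revenue} also gives the revenue of Phase~3, with $C_i'$ in place of $C_i$. Together with Lemma~\ref{lem:phase2}, it shows that for $2\le j\le k$, three times the expected revenue is at least
\begin{equation}\label{eq:total}
\Bigl(\frac59(j-1)-\frac53\eta_j\Bigr)v_j+\sum_{i=2}^n(v_i-v_{i+1})\,T_i .
\end{equation}

We claim that $T_2\ge0.56$ and $T_i\ge0.74$ for $i\ge3$. Since $\beta(e^{-4},10)<0.0042$, Lemma~\ref{lem:threshold} gives
\[
C_i\ge c_i:=H_i-1-i(i-1)e^{-8}/4-0.0042 .
\]
With Lemmas~\ref{lem:walk} and~\ref{lem:phase3}, this yields the last row of Table~\ref{tab:walk}. For $12\le i\le28$, we have
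\[
T_i\ge c_i+0.56-2\bigl(0.8186+0.0321\,(i-12)\bigr).
\]
The right-hand side is concave in $i$. It exceeds $1.01$ at $i=12$, and it exceeds $0.75$ at $i=28$ because $c_{28}>2.859$. For $i>28$, we use $C_i\ge C_{28}$ to obtain $T_i\ge2.859+0.56-8/3>0.75$. This proves the claim.

By the claim, all $T_i$ are nonnegative, and $T_i\ge\frac59+\frac53\eta_j$ for $i\ge j$. So the sum in \eqref{eq:total} is at least $(\frac59+\frac53\eta_j)v_j$. The expected revenue is therefore at least $\frac5{27}\,j\,v_j$ for every $2\le j\le k$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In the hard instances, the two highest values are close to each other and all other gaps are huge. The seller then earns a relevant amount only from the later of the two highest bidders, and she cannot tell in advance which record is the last one. We make the second point precise with Ramsey's theorem, following Moran et al.\ \cite{MSM}. The gap between the two highest values has an equal-revenue distribution, as is common in lower bounds for competitive auctions \cite{GHKSW}.

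Fix $n$, $k$, and an auction that is truthful and individually rational in expectation. Let the intervals be $n$ distinct points in time, so that a bidder can be served only on arrival. Fix the bids before some round, and let $x(b)$ be the probability that the bidder of this round is served when she bids $b$. By Myerson's characterization \cite{Mye}, $x$ is nondecreasing and her expected payment is at most
\[
P(b)=b\,x(b)-\int_0^bx(y)\,\mathrm dy\ \in[0,b] .
\]
Let $R\in[1,4]$ be a random variable with $\Pr{R\ge y}=1/y$ for $1\le y\le4$.

\begin{lemma}\label{lem:twin}
For every $w>0$,
\[
\E{\frac{P(Rw)}w+\frac{P(w/R)}{w/R}}\le x(4w) .
\]
\end{lemma}
\begin{proof}
On $[0,4w]$, the function $x$ is a mixture of unit step functions of total weight $x(4w)$. By linearity, it suffices to bound the left-hand side by $1$ for a step at $yw$, that is, for the posted price $yw$.

If $y>1$, the left-hand side is at most $y\,\Pr{R\ge y}=1$. If $0<y\le1$, it is at most $y+y\,\E{R\,\mathbf 1_{R\le1/y}}$. This equals $y(1+\ln\frac1y)\le1$ for $y>1/4$, and it is at most $(2+\ln4)/4<1$ for $y\le1/4$. The price $0$ earns nothing.
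\end{proof}

\subsection{The Reference Instance}

Fix $\eps>0$ and $L\ge4$ with $1/L\le\eps$ and $\ln4/\ln L\le\eps$. Constants in $O(\eps)$ depend only on $n$. For a positive integer $a$, a value \textit{from block $a$} is $L^{2a+U}$, where $U$ is uniform in $[0,1]$ and drawn independently for each value.

Every sequence of $\ell\le n$ distinct blocks, used for the first $\ell$ bids, induces a distribution on the set of rounds among $1,\dots,\ell$ in which a unit is sold. Partition the possible distributions into finitely many classes of diameter at most $\eps$ in total variation. Color each set of $\ell$ blocks by the classes of its $\ell!$ orderings. By Ramsey's theorem, applied for $\ell=1,\dots,n$, there is an infinite set of blocks with the following property.
\begin{quote}
$(*)$ Up to total variation $\eps$, the distribution of the sales in the first $\ell$ rounds depends only on the relative order of the first $\ell$ blocks.
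\end{quote}
Choose blocks $a_1>a_2>a'>a_3>\dots>a_n$ from this set. In the \textit{reference instance}, bidder $i$ has a value from block $a_i$. Let $\pi$ be the probability that, in this instance, bidder~1 arrives after bidder~2 and is served.

\begin{lemma}\label{lem:reference}
It holds that $\pi\le\omega_k(n)+O(\eps)$.
\end{lemma}
\begin{proof}
Define $X_\ell$ and $u_\ell$ as in Lemma~\ref{lem:two}. Then $\pi$ is the expected number of sales at $2$-good records. By Fact~\ref{fact:records} and $(*)$,
\[
\pi\le\sum_\ell q_\ell\,\E{I_\ell X_\ell}+O(\eps) .
\]
Since $W_u(\ell)$ is nondecreasing in $u$, with $u=u_{\ell-1}$ we have
\[
q_\ell I_\ell X_\ell+W_{u_\ell}(\ell)\le W_u(\ell)+I_\ell\bigl(q_\ell+W_{u-1}(\ell)-W_u(\ell)\bigr)^+ ,
\]
where the last term is omitted if $u=0$. By $(*)$, conditioning on $I_\ell$ changes the distribution of $u_{\ell-1}$ by $O(\eps)$. So by \eqref{eq:dp}, the right-hand side has expectation at most $\E{W_{u_{\ell-1}}(\ell-1)}+O(\eps)$. Summing over $\ell$ proves the claim.
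\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Draw $v_2,\dots,v_n$ as in the reference instance, and set $v_1=Rv_2$ with $R$ independent. We show that the expected ratio of the revenue to $v_2$ is at most $\pi+O(\eps)$. Let $b'$ and $b''$ be values from the blocks $a'$ and $a_1$, respectively. Then $b'\le\eps v_2$ and $4v_2\le b''$.

\emph{The bidders $3,\dots,n$.} Their values are at most $\eps v_2$, so they contribute $O(\eps)$.

\emph{The earlier of the bidders $1$ and $2$.} Her bid $b$ lies in $[v_2,4v_2]$. By monotonicity,
\[
P(b)\le b'+b\bigl(x(b)-x(b')\bigr)\le\eps v_2+4v_2\bigl(x(b'')-x(b')\bigr) .
\]
All previous bids come from blocks below $a'$. Hence $(*)$ gives $\E{x(b'')-x(b')}\le\eps$, and she contributes $O(\eps)$ as well.

\emph{The later of the bidders $1$ and $2$.} Fix the two rounds $\ell'<\ell$ in which these bidders arrive, and fix the order of all others. Two permutations are consistent with this choice. Let $w$ be a value from block $a_2$. In the first permutation, the bids in the rounds $\ell'$ and $\ell$ are distributed as $(w,Rw)$, and $v_2$ is the first of them. In the second, they are distributed as $(Rw,w)$, and $v_2$ is the second of them. The distribution of $(Rw,w)$ is within total variation $\ln4/\ln L\le\eps$ of that of $(w,w/R)$. In the second permutation the ratio $P(v_2)/v_2$ lies in $[0,1]$, so this replacement changes its expectation by at most $\eps$.

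After the replacement, the bids before round $\ell$ have the same distribution for both permutations. By Lemma~\ref{lem:twin}, the two contributions add up to at most
\[
\E{x(4w)}+\eps\le\E{x(b'')}+\eps .
\]
Here $\E{x(b'')}$ is the probability that bidder~1 is served in the reference instance under the first permutation. Summing over all choices, with weight $1/n!$ per permutation, gives at most $\pi+\eps$.

Since $\F\ge2v_2$, a $c$-competitive auction must satisfy $2/c\le\pi+O(\eps)$. Lemma~\ref{lem:reference} and $\eps\to0$ yield $c\ge2/\omega_k(n)$. The statements for $k=2$ follow from Lemmas~\ref{lem:spRecord}, \ref{lem:two}, and~\ref{lem:limit}.
\end{proof}

\end{document}
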